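\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\bj{{\mathbf j}}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}
\def\ch{{\rm ch}}
\def\Vol{{\rm Vol}}
\def\odd{{\rm odd}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\title{Exact slow-roll parameters and cosmic topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectral action gives an inflation potential whose slow-roll parameters are
known to be the same for all spherical space forms, and the same for all flat
ones, once a rapidly decaying remainder is dropped. We keep the remainder and
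determine which of these topologies can still be confused. The exact slow-roll
parameters determine a spherical space form, with its metric and spin structure,
among all closed Riemannian spin 3-manifolds, apart from two explicit families
of exceptions. The Poincar\'e dodecahedral space is determined. The quaternionic
space with a non-trivial spin structure is not: it has the Dirac spectrum of the
lens space $L(8,3)$. We find all the Dirac isospectral spherical 3-manifolds,
which form infinitely many pairs and triples with non-isomorphic fundamental
groups. Two different flat topologies can carry the same spectral action if and
only if both holonomy groups are $2$-groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the approach to gravity based on noncommutative geometry, the action is a
weighted count of the eigenvalues of the Dirac operator below an energy scale
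$\Lambda$, see \cite{ChCo}. Its large $\Lambda$ expansion consists of integrals
of local curvature terms. The functional itself depends on the whole spectrum,
and so it can carry global information that the expansion misses.

\smallskip

Building on the computation for the sphere in \cite{uncanny}, Marcolli,
Pierpaoli and Teh \cite{MPT} used the perturbation $D^2\mapsto D^2+\phi^2$ to
attach an inflation potential to a spatial 3-manifold $Y$, and asked whether
this potential detects the topology of $Y$. They found that the quaternionic
space and the Poincar\'e homology sphere have the slow-roll parameters of $S^3$,
and that flat tori have different ones. These results, and their later extensions
to all spherical and flat space forms, hold up to a remainder which is
$O(\Lambda^{-k})$ for every $k$. At that precision the slow-roll parameters see
only the curvature, and the amplitude of the potential adds only the volume.

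\smallskip

Here we answer the same question for the exact potential. The slow-roll
parameters do not change when the potential is multiplied by a constant. We show
that this is all they forget: two manifolds have the same exact parameters
precisely when the multiplicities of the eigenvalues of $D^2$ are proportional.
This relation is coarser than Dirac isospectrality, since it ignores both the
signs of the eigenvalues and the volume.

\smallskip

Our main result, Theorem \ref{main}, describes this relation completely when one
of the two manifolds is a spherical space form. All space forms and all spin
structures are allowed, and no assumption is made on the other manifold. Outside
of two explicit families, the slow-roll parameters determine the topology, the
metric and the spin structure. This applies to the Poincar\'e sphere, and to the
quaternionic space with its trivial spin structure.

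\smallskip

The first exceptional family consists of pairs of lens spaces of orders $q$ and
$2q$, and begins with $S^3$ and $\R{\rm P}^3$. The amplitude of the potential
separates these pairs. The second family contains lens spaces and prism manifolds
that have identical Dirac spectra, so that no spectral action can separate them.
Its smallest instance is the quaternionic space with a non-trivial spin
structure, together with $L(8,3)$. We know of no earlier example of
non-isometric Dirac isospectral spherical space forms in dimension three.

\smallskip

For flat manifolds we settle the question at the level of topology, in Theorems
\ref{flatrigid} and \ref{flatfour}. The third-turn and sixth-turn spaces are
determined by their slow-roll parameters. The other four orientable topologies
admit flat metrics and spin structures with one and the same Dirac spectrum.

\smallskip

The method is to look at the periodic fluctuations of the multiplicities, which
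are averaged away in the leading term of Poisson summation. The fastest growing
fluctuation is a character sum over the left and right translations in the
fundamental group, and it separates almost all the non-cyclic groups. For lens
spaces one needs the next fluctuation, a short sum of sawtooth functions, which
we control through the non-vanishing of Dirichlet $L$-functions at $1$.

\section{The problem of hearing the cosmic topology}

\subsection{Results on the spectral action}

The computations of \cite{MPT} were extended to further spherical space forms
by Teh \cite{Teh}, and to Bieberbach manifolds in \cite{MPT2} and \cite{OlSi}.
\'Ca\'ci\'c, Marcolli and Teh \cite{CMT} explained the common outcome: passing to
a free quotient by a finite group $\Gamma$ divides the spectral action by
$|\Gamma|$, up to a rapidly decaying error. Guicardi and Marcolli \cite{GuMa}
addressed the resulting ambiguity by changing the model, replacing $Y$ with a
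fractal arrangement built from its fundamental domain. We stay with the smooth
model of \cite{MPT}.

\subsection{Results on isospectral space forms}

The Laplace spectrum determines a 3-dimensional spherical space form, by work of
Ikeda and Yamamoto \cite{IkYa}, \cite{Ya}, \cite{Ik}. In higher dimensions it need
not even determine the fundamental group, as Colantonio and Lauret showed recently
\cite{CoLa}. For the Dirac operator, B\"ar \cite{Bar} and Boldt--Lauret
\cite{BoLa} constructed isospectral spherical space forms in dimensions seven and
higher. In dimension three, Boldt \cite{Bo} proved that the signed Dirac spectrum
determines a lens space among lens spaces if it is homogeneous or has prime
order, and he conjectured this for all orders. One step of our argument,
Proposition \ref{sameorder}, is a version of that statement for the unsigned
spectrum, and we prove it in full.

\smallskip

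Flat 3-tori are determined by their Laplace spectrum \cite{Sch}, and up to scale
there is a single Laplace isospectral pair of flat 3-manifolds \cite{DoRo},
\cite{RoCo}. The flat Dirac spectra were computed by Pf\"affle \cite{Pfa}.
Miatello and Podest\'a \cite{MiPo} gave multiplicity formulae in all dimensions,
and many non-homeomorphic flat manifolds with holonomy $\Z_2^k$ that are
isospectral for twisted Dirac operators.

\section{The exact slow-roll potential}\label{SlowSec}

Throughout, $Y$ and $Y'$ are closed connected oriented Riemannian 3-manifolds,
each with a spin structure. They are {\em spin isometric} if an isometry matches
the spin structures. The isometry may reverse the orientation, which changes the
Dirac operator $D_Y$ to $-D_Y$. We set $K_Y(t)=\Tr(\exp(-tD_Y^2))$.

\subsection{The model}

As in \cite{uncanny} and \cite{MPT}, let $X=Y\times S^1_\beta$, with $\beta$ fixed.
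Each eigenvalue $\lambda$ of $D_Y$ and each $j\in\Z$ give an eigenvalue
$\lambda^2+(j+\frac12)^2\beta^{-2}$ of $D_X^2$, counted twice. In the variable
$x=\phi^2/\Lambda^2$, the exact potential is
\begin{equation}\label{Vdef}
V_Y(x)=Z_Y(x)-Z_Y(0),\qquad Z_Y(x)=\Tr\big(h(D_X^2/\Lambda^2+x)\big),
\end{equation}
and its slow-roll parameters are
\begin{equation}\label{epsdef}
\epsilon_Y=\frac{m_{Pl}^2}{16\pi}\left(\frac{\partial_xV_Y}{V_Y}\right)^2,\qquad
\eta_Y=\frac{m_{Pl}^2}{8\pi}\,\frac{\partial_x^2V_Y}{V_Y}-\epsilon_Y .
\end{equation}
Differentiating in $\phi$ in place of $x$ would not affect any of our results.
We fix one non-increasing test function $h$ on $[0,\infty)$, of either of two kinds.
\begin{itemize}
\item[(H1)] $h(x)=P(\pi x)\exp(-\pi x)$, with $P$ a non-constant polynomial.
\item[(H2)] $h$ is smooth, positive on $[0,1)$, and zero on $[1,\infty)$.
\end{itemize}
The approximate cutoffs $h_n$, $n\geq1$, of \cite{uncanny} and \cite{MPT} are of
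kind (H1). A constant $P$ must be excluded, because $\epsilon_Y$ is then
independent of $Y$.

The function $V_Y$ is non-increasing and vanishes at $0$. Thus $\epsilon_Y$ is
defined on an open half-line, or nowhere if $V_Y=0$. The equality
$\epsilon_Y=\epsilon_{Y'}$ includes equality of these domains. We say that $Y$ and
$Y'$ have {\em the same exact slow-roll parameters} if
$\epsilon_Y=\epsilon_{Y'}$ and $\eta_Y=\eta_{Y'}$ for every $\Lambda>0$.

\subsection{Slow-roll parameters and multiplicities}

We write $Y\approx Y'$ if there is a constant $\kappa>0$ such that the
multiplicities of $D_Y^2$ are $\kappa$ times those of $D_{Y'}^2$. Equivalently,
$K_Y=\kappa K_{Y'}$.

\begin{lem}\label{onescale}
Suppose that $\epsilon_Y=\epsilon_{Y'}$ at one value of $\Lambda$. In case
{\rm (H1)}, the logarithmic derivatives of $K_Y$ and $K_{Y'}$ agree at
$t=\pi/\Lambda^2$. In case {\rm (H2)}, there is a $\kappa>0$ such that the
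multiplicities of $D_Y^2$ below $\Lambda^2-(2\beta)^{-2}$ are $\kappa$ times those
of $D_{Y'}^2$.
\end{lem}

\proof Since $\partial_xV_Y/V_Y\geq0$, this ratio is determined by $\epsilon_Y$.
Hence $V_Y=\kappa V_{Y'}$ with $\kappa>0$. As $Z_Y(x)=V_Y(x)-V_Y(\infty)$, we
also have $Z_Y=\kappa Z_{Y'}$.

In case (H1), write $P(y)=c_ny^n+c_{n-1}y^{n-1}+\cdots$ with $c_n\neq0$, and let
$K_X=2K_YK_{S^1_\beta}$ be the heat trace of $D_X^2$. Then $\exp(\pi x)Z_Y(x)$ is
a polynomial in $\pi x$, whose two top coefficients are
$$ c_nK_X(t)\quad\text{and}\quad c_{n-1}K_X(t)-nc_n\,t\,\partial_tK_X(t). $$
Their ratio determines $\partial_t\log K_X$, hence $\partial_t\log K_Y$.

In case (H2), suppose that the multiplicities fail to be in the ratio $\kappa$ for
the first time at $\lambda^2$, and that $\mu=\lambda^2+(2\beta)^{-2}<\Lambda^2$.
For $x$ slightly below $1-\mu/\Lambda^2$, the difference $Z_Y-\kappa Z_{Y'}$ is a
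non-zero multiple of $h(\mu/\Lambda^2+x)>0$. This is a contradiction.
\endproof

\begin{prop}\label{slowprop}
The manifolds $Y$ and $Y'$ have the same exact slow-roll parameters if and only
if $Y\approx Y'$.
\end{prop}

\proof If $Y\approx Y'$ then $V_Y=\kappa V_{Y'}$, so the parameters agree.
Conversely, apply Lemma \ref{onescale} for all $\Lambda$. In case (H1) it shows
that $K_Y/K_{Y'}$ is constant. In case (H2), for large $\Lambda$ the constant
$\kappa$ is fixed by the lowest eigenvalue, and we let $\Lambda\to\infty$.
\endproof

\subsection{Reduction to constant curvature}

The next statement is a standard use of heat coefficients.

\begin{prop}\label{curv}
If $Y\approx Y'$, then $\kappa=\Vol(Y)/\Vol(Y')$. If moreover $Y$ has constant
sectional curvature, then $Y'$ has the same constant sectional curvature.
\end{prop}

\proof By \cite{DlFr}, or \cite[\S 4.1]{Gil}, as $t\to0$ the function
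$\frac12(4\pi t)^{3/2}K_Y(t)$ equals
$$ \Vol(Y)-\frac{t}{12}\int_YR+\frac{t^2}{1440}\int_Y
\big(5R^2-8|{\rm Ric}|^2-7|{\rm Riem}|^2\big)+O(t^3). $$
In dimension three $|{\rm Riem}|^2=4|{\rm Ric}|^2-R^2$, so the last integrand is
$-36|{\rm Ric}-\frac R3g|^2$. The coefficient of $t^2$ therefore vanishes exactly
for Einstein metrics, which in this dimension have constant curvature. The first
two coefficients give $\kappa$ and the value of the curvature.
\endproof

\section{Recalling the spherical Dirac spectra}\label{SphSec}

\subsection{Space forms and their spin structures}

Identify $S^3$ and $SU(2)$ with the unit quaternions in $\C\oplus\C\bj$, and set
$\zeta_n=\exp(2\pi i/n)$. The group $Spin(4)=SU(2)\times SU(2)$ acts on $S^3$ by
$y\mapsto g_1yg_2^{-1}$. The element $(g_1,g_2)$ has a fixed point if and only if
$\tr\,g_1=\tr\,g_2$.

A spin structure on a spherical space form is a lift of its fundamental group
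from $SO(4)$ to $Spin(4)$, see \cite{Bar}. So a space form with spin structure is
given by a finite group $\Gamma\subset Spin(4)$ that acts freely on $S^3$.
Conjugating $\Gamma$ gives a spin isometry that preserves the orientation.
Exchanging the two factors gives one that reverses it. By Proposition \ref{curv}
we only have to compare space forms of equal radius, which we take to be one
unless we say otherwise.

Let $E_n$ be the irreducible representation of $SU(2)$ of dimension $n$. If $g$
has eigenvalues $\exp(\pm i\alpha)$, its character is
$\ch_n(g)=\sin n\alpha/\sin\alpha$, with $\ch_n(\pm1)=n(\pm1)^{n-1}$. The
eigenvalues of the Dirac operator on $S^3/\Gamma$ are among the numbers
$\pm(n+\frac12)$, $n\geq1$. The two eigenspaces for a given $n$ are
\begin{equation}\label{eigen}
(E_{n+1}\otimes E_n)^\Gamma\quad\text{and}\quad(E_n\otimes E_{n+1})^\Gamma ,
\end{equation}
see \cite{Bar} and \cite[\S 2]{BoLa}.

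\subsection{Fluctuations of the multiplicities}

Let $m(n)$ be the multiplicity of $n+\frac12$ for $|D|$, with $m(0)=0$, and put
$N(n)=\frac12(m(n)-m(n-1))$. From \eqref{eigen} and
$\ch_{n+1}(g)-\ch_{n-1}(g)=\tr(g^n)$ we obtain
\begin{equation}\label{Nformula}
|\Gamma|\,N(n)=\frac12\sum_{(g_1,g_2)\in\Gamma}
\big(\ch_n(g_1)\,\tr(g_2^n)+\tr(g_1^n)\,\ch_n(g_2)\big).
\end{equation}
This extends $N$ to an odd function on $\Z$. A prime will always mark the
corresponding object for the second manifold.

Let $G_l$ be the group of $g\in SU(2)$ such that $\Gamma$ contains $\chi_l(g)(g,1)$
for a sign $\chi_l(g)$. The sign is unique, since $(-1,-1)\notin\Gamma$, and it
is a character of $G_l$. Define $G_r$ and $\chi_r$ in the same way with $(1,g)$.
These are the groups of left and right translations among the deck
transformations. We set
\begin{equation}\label{Phi}
\Phi(n)=\frac12\sum_{g\in G_l}\chi_l(g)\,\tr(g^n)
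+\frac12\sum_{g\in G_r}\chi_r(g)\,\tr(g^n).
\end{equation}

\begin{lem}\label{Philem}
If $r$ is a multiple of the exponent of $\Gamma$, then $\Phi(n)$ and
$|\Gamma|N(n)-n\Phi(n)$ have period $r$. In particular
\begin{equation}\label{shift}
N(n+r)-N(n)=r\,\Phi(n)/|\Gamma| .
\end{equation}
We have $S^3/\Gamma\approx S^3/\Gamma'$ if and only if $|\Gamma|N=|\Gamma'|N'$, and
in this case $\Phi=\Phi'$.
\end{lem}

\proof The terms of \eqref{Nformula} that contain $\ch_n(g)$ with $g\neq\pm1$ have
period $r$. Each other term is $n$ times a function of period $r$. An element
$(sg,s)$ with $s=\pm1$ gives $\frac12\tr((sg)^n)\,ns^{n-1}=\frac n2s\,\tr(g^n)$,
and likewise for $(s,sg)$. So these other terms add up to $n\Phi(n)$. The last
assertion follows from Proposition \ref{curv} and \eqref{shift}.
\endproof

It follows that one energy scale is enough to compare two given space forms.

\begin{prop}\label{finite}
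Let $Y=S^3/\Gamma$ and $Y'=S^3/\Gamma'$ have radius $a$, and suppose that
$Y\not\approx Y'$. In case {\rm (H1)}, $\epsilon_Y\neq\epsilon_{Y'}$ for all
$\Lambda$ outside a discrete subset of $(0,\infty)$. In case {\rm (H2)},
$\epsilon_Y\neq\epsilon_{Y'}$ whenever
$$ \Lambda^2>a^{-2}\big(|\Gamma|+|\Gamma'|+\tfrac12\big)^2+(2\beta)^{-2}. $$
\end{prop}

\proof The first claim follows from Lemma \ref{onescale}, because
$\log(K_Y/K_{Y'})$ is analytic and not constant. In the second case, equality
would give $N(n)=\kappa N'(n)$ for $|n|\leq|\Gamma|+|\Gamma'|$. By Lemma
\ref{Philem}, the sequence $N-\kappa N'$ satisfies the linear recurrence with
characteristic polynomial $(z^{|\Gamma|}-1)^2(z^{|\Gamma'|}-1)^2$. It has more
consecutive zeros than the order of this recurrence, so it vanishes.
\endproof

\subsection{Lens spaces}

Let $q\geq1$ and let $p$ be prime to $2q$. Set
$$ u_+=\frac{1+p}{2},\qquad u_-=\frac{1-p}{2}. $$
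The element $(\zeta_q^{u_+},\zeta_q^{u_-})$ maps $z_1+z_2\bj$ to
$\zeta_q^pz_1+\zeta_qz_2\bj$. The group it generates defines the lens space
$L(q,p)$ with a spin structure, which we denote by $\cL(q;p)$. It depends on $p$
modulo $2q$. For odd $q$ there is only one spin structure. For even $q$ the second
one is $\cL(q;p+q)$. So these are all the cyclic cases.

Changing $p$ to $-p$ exchanges the factors of $Spin(4)$. If $\bar p$ is inverse to
$p$ modulo $2q$, then $\bar pu_\pm\equiv\pm(1\pm\bar p)/2$ modulo $q$, so the groups
for $p$ and $\bar p$ are conjugate by $(1,\bj)$. Thus the four spaces
$\cL(q;\pm p^{\pm1})$ are spin isometric.

\section{The quaternionic space and the exceptional cosmologies}\label{ExcSec}

\subsection{Halving a Dirac spectrum}

All the coincidences among spherical space forms will come from one mechanism. If
$\Gamma_0\subset\Gamma$ has index two, the group
$$ \Gamma^\sharp=\Gamma_0\cup(-1,-1)(\Gamma\smallsetminus\Gamma_0) $$
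defines another spin structure on $S^3/\Gamma$.

\begin{lem}\label{half}
If $S^3/\Gamma$ and $S^3/\Gamma^\sharp$ are spin isometric, the multiplicities of
$|D|$ on $S^3/\Gamma$ are half of those on $S^3/\Gamma_0$. If $\Gamma$ and
$\Gamma^\sharp$ are conjugate in $Spin(4)$, the same holds for $D$.
\end{lem}

\proof Let $W$ be an eigenspace of $D$ on $S^3$. An element of
$\Gamma\smallsetminus\Gamma_0$ acts on $W^{\Gamma_0}$ as an involution, and
$(-1,-1)$ acts on $W$ as $-1$. Hence
$W^{\Gamma_0}=W^\Gamma\oplus W^{\Gamma^\sharp}$, and both claims follow.
\endproof

For example, let $q$ be odd and $p^2\equiv-1$ modulo $q$. Then
$p(p+2q)\equiv-1$ modulo $4q$, so the two spin structures of $L(2q,p)$ are spin
isometric. Therefore
\begin{equation}\label{familyI}
\cL(q;p)\approx\cL(2q;p).
\end{equation}

\subsection{Lens spaces and prism manifolds with the same spectrum}

Let $b\geq2$ be even and let $c\geq1$ be odd and prime to $b$. Choose $p$ with
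\begin{equation}\label{pbc}
p\equiv1+2b\pmod{4b},\qquad p\equiv-1\pmod c .
\end{equation}
This fixes $p$ modulo $4bc$. Since $p^2\equiv1+4bc$ modulo $8bc$, the two choices
of $p$ modulo $8bc$ are inverse to each other. So $\cL(2bc;p)$ and $\cL(4bc;p)$
depend, up to spin isometry, only on $b$ and $c$.

The number $u_+$ is an odd multiple of $c$, and $u_-$ is an odd multiple of $b$.
The group of $\cL(2bc;p)$ is therefore contained in
$$ \Gamma_0=\{(z_1,z_2)\in U(1)\times U(1)\ :\ z_1^b=z_2^c=\pm1\}, $$
and it equals $\Gamma_0$ since both have order $2bc$. We define
\begin{equation}\label{PQ}
\Gamma_{\cP}=\langle\Gamma_0,(\bj,1)\rangle,\qquad
\Gamma_{\cQ}=\langle\Gamma_0,(\zeta_{4b},\bj)\rangle ,
\end{equation}
and we write $\cP_{b,c}$ and $\cQ_{b,c}$ for the quotients of $S^3$. Let
$D^*_{4b}=\langle\zeta_{2b},\bj\rangle$ be the binary dihedral group of order $4b$,
so that $D_8^*=Q8$.

\begin{thm}\label{triple}
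The groups \eqref{PQ} act freely. The three spin manifolds
$$ \cL(4bc;p),\qquad\cP_{b,c},\qquad\cQ_{b,c} $$
have the same Dirac spectrum, with half the multiplicities of $\cL(2bc;p)$. Their
fundamental groups are $\Z_{4bc}$, $D^*_{4b}\times\Z_c$ and $\Z_c\rtimes\Z_{4b}$,
where a generator of $\Z_{4b}$ acts by inversion. For $c>1$ these groups are
pairwise non-isomorphic. For $c=1$ the first two are non-isomorphic, and
$\cQ_{b,1}$ is spin isometric to $\cL(4b;p)$.
\end{thm}

\proof The two added generators normalize $\Gamma_0$, and their squares $(-1,1)$
and $(\zeta_{2b},-1)$ lie in $\Gamma_0$. So $\Gamma_0$ has index two in both
groups. An element of $\Gamma_\cP\smallsetminus\Gamma_0$ has the form
$(z_1\bj,z_2)$ with $z_2^{2c}=1$. An element of $\Gamma_\cQ\smallsetminus\Gamma_0$
has the form $(\zeta_{4b}^k,z_2\bj)$ with $k$ odd. As $c$ is odd and $b$ is even,
exactly one of the two components has trace zero in each case. Thus the actions
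are free.

We check the second hypothesis of Lemma \ref{half} for the three groups. For
$\cL(4bc;p)$ it holds because $p+4bc$ is inverse to $p$. The group
$\Gamma_\cP^\sharp$ is generated by $\Gamma_0$ and
$(\zeta_{2b},-1)(-\bj,-1)=(-\zeta_{2b}\bj,1)$. It is the conjugate of $\Gamma_\cP$
by $(z,1)$, where $z^2=-\zeta_{2b}$. The group $\Gamma_\cQ^\sharp$ is generated by
$\Gamma_0$ and $(\zeta_{4b},-\bj)$. It is the conjugate of $\Gamma_\cQ$ by $(1,i)$.
This proves the statement on the spectra.

The elements $-(\zeta_{2b},1)$ and $(\bj,1)$ generate a copy of $D^*_{4b}$, and
$\Gamma_\cP$ is its product with $\langle(1,\zeta_c)\rangle$. The group
$\Gamma_\cQ$ is generated by $(1,\zeta_c)$ and the element $(\zeta_{4b},\bj)$ of
order $4b$, which inverts it. Of the three groups only $\Gamma_\cP$ has a
non-cyclic Sylow $2$-subgroup, and $\Gamma_\cQ$ is non-abelian for $c>1$. For
$c=1$, the group of $\cL(4b;p)$ has a generator $(\zeta_{4b},\pm i)$, which is
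conjugate to $(\zeta_{4b},\bj)$.
\endproof

The space $\cP_{2,1}$ is $SU(2)/Q8$ with a non-trivial spin structure. Its
partner $\cL(8;5)$ is $L(8,3)$ with the orientation reversed. The first triple
has order $24$, with groups $\Z_{24}$, $Q8\times\Z_3$ and $\Z_3\rtimes\Z_8$.

\subsection{The classification}

There are no further coincidences.

\begin{thm}\label{main}
Let $Y$ be a spherical space form with a spin structure. Let $Y'$ be any closed
Riemannian spin 3-manifold that is not spin isometric to $Y$. Then $Y$ and $Y'$
have the same exact slow-roll parameters if and only if they are spherical space
forms of the same radius which, up to spin isometry, lie together in one of the
following sets:
\begin{itemize}
\item[(I)] $\{\cL(q;p),\ \cL(2q;p)\}$, with $q\geq1$ odd and $p^2\equiv-1$
modulo $q$;
\item[(II)] $\{\cL(2bc;p),\ \cL(4bc;p),\ \cP_{b,c},\ \cQ_{b,c}\}$, with $b\geq2$
even, $c\geq1$ odd and prime to $b$, and $p$ as in \eqref{pbc}.
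\end{itemize}
\end{thm}

The ``if'' part follows from Proposition \ref{slowprop}, \eqref{familyI} and
Theorem \ref{triple}. We prove the converse in Sections \ref{LensSec} and
\ref{NoncycSec}.

\begin{cor}\label{isospec}
For $Y$ and $Y'$ as in Theorem \ref{main}, the following are equivalent.
\begin{enumerate}
\item The potentials $V_Y$ and $V_{Y'}$ agree for all $\Lambda$.
\item The operators $D_Y^2$ and $D_{Y'}^2$ are isospectral.
\item The operators $D_Y$ and $D_{Y'}$ are isospectral for suitable orientations.
\item The manifolds have the same radius and are, up to spin isometry, two of
$\cL(4bc;p)$, $\cP_{b,c}$, $\cQ_{b,c}$, for some $b$ and $c$.
\end{enumerate}
\end{cor}

\proof Theorem \ref{triple} gives (4)$\Rightarrow$(3), and
(3)$\Rightarrow$(2)$\Rightarrow$(1) is clear. If (1) holds, then $Y\approx Y'$ with
$\kappa=1$, so the volumes agree. Theorem \ref{main} then gives (4).
\endproof

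\section{Lens space cosmologies}\label{LensSec}

\subsection{Sums of sawtooth functions}

Let $\saw{x}=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $\saw{x}=0$ for
$x\in\Z$. Let $U_e$ be the group of units modulo $e$. For an element
$\omega=\sum_\xi\omega(\xi)[\xi]$ of the group ring $\Z[U_e]$ we set
$$ S_\omega(k)=\sum_{\xi\in U_e}\omega(\xi)\,\saw{k\xi/e},\qquad
\omega^\odd=(1-[-1])\,\omega . $$
The {\em positive part} of $\omega$ is the sum of its terms with $\omega(\xi)>0$.
The following lemma is proved in the appendix.

\begin{lem}\label{sawlem}
{\rm (i)} If $S_\omega(k)=0$ for all $k\geq1$, then $\omega^\odd=0$.

{\rm (ii)} Let $e=\ell^se_0$, where $\ell$ is a prime not dividing $e_0$ and
$s\geq1$. If $S_\omega(k)=0$ for all $k\geq1$ prime to $\ell$, then $\omega^\odd$
is invariant under the subgroup $U_{\ell^s}\times\langle\ell\rangle$ of
$U_{\ell^s}\times U_{e_0}=U_e$.
\end{lem}

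We will apply it to elements with few terms, which cannot be invariant under a
large group.

\begin{lem}\label{count}
Let $\omega=\nu-\nu'$, where $\nu$ and $\nu'$ are each a sum of $r$ elements of
$U_e$. Let $W$ be the sum of the positive coefficients of $\omega^\odd$. Suppose
that $\omega^\odd\neq0$ is invariant under a subgroup $H$. Then $-1\notin H$, and
$W\leq2r$ is even and divisible by $|H|$.

In particular, if $r=4$, $\gcd(e,6)=1$ and $H=\langle2\rangle$, then either $e=7$,
or $e=85$ and the positive part of $\omega^\odd$ is the sum of the eight points
of one coset of $H$.
\end{lem}

\proof The element $[-1]$ changes the sign of $\omega^\odd$, so $-1\notin H$ and
$e\geq3$. The number $W$ is the sum of $|\omega(\xi)-\omega(-\xi)|$ over the pairs
$\{\pm\xi\}$. It is at most $2r$ and has the parity of $\sum_\xi\omega(\xi)=0$. The
positive part is $H$-invariant, so $|H|$ divides $W$.

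In the special case, the order of $2$ divides $6$ or $8$. So $e$ divides $63$ or
$255$, which leaves $e\in\{5,7,17,85\}$. Modulo $5$ and $17$ we have
$-1\in\langle2\rangle$, and modulo $85$ the order of $2$ is $8$.
\endproof

\subsection{The multiplicities}

For $\cL(q;p)$ we put
$$ d_\pm=\gcd(u_\pm,q),\qquad e_\pm=q/d_\pm . $$
Since $u_++u_-=1$, the numbers $d_+$ and $d_-$ are coprime, and $d_\mp$ divides
$e_\pm$. If $3\mid q$, then $p\equiv\pm1$ modulo $3$, so $3\mid d_+d_-$. If $q$ is
even, exactly one of $d_\pm$ is even. In that case we always choose the sign of
$p$ so that {\em $d_+$ is odd and $d_-$ is even}.

Let $w_\pm$ be the inverse of $u_\pm/d_\pm$ modulo $e_\pm$, and let
$$ \nu_\pm=[w_\pm]+[\pm p\,w_\pm]\in\Z[U_{e_\pm}]. $$
From $w_\pm u_\pm\equiv d_\pm$ modulo $q$ we get three facts.
\begin{itemize}
\item[(a)] The two points of $\nu_\pm$ add up to $2d_\pm$ modulo $e_\pm$.
\item[(b)] Both points are congruent to $d_\pm$ modulo $d_\mp$, because
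$u_\pm\equiv\pm p\equiv1$ modulo $d_\mp$.
\item[(c)] Given $q$ and $d_\pm$, either one of $\nu_\pm$ determines $p$ modulo
$2q$ up to inversion. Indeed $w_\pm$ determines $u_\pm$ modulo $q$, and inverting
$p$ exchanges the two points of $\nu_\pm$.
\end{itemize}

Let $\delta_d$ be the function on $\Z$ equal to $d$ on the multiples of $d$ and to
zero elsewhere. These functions are linearly independent. The function
$\delta_d^*=2\delta_d-\delta_{2d}$ equals $2d$ on the odd multiples of $d$ and zero
elsewhere. The count in the next lemma is the 3-dimensional case of the lattice
point description of Boldt and Lauret \cite{BoLa}.

\begin{lem}\label{lensN}
For $\cL(q;p)$ and $n\geq1$ we have $N=N_++N_-$, where $N_\pm(n)$ is the number of
odd $B$ with $0<B<2n$ and $u_\pm B\equiv n$ modulo $q$. Fix a sign and drop it
from $d,e,w,\nu$. Then $N_\pm$ is supported on the multiples of $d$, and
\begin{equation}\label{Npm}
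N_\pm(dk)=\begin{cases}
dk/e-S_{(1-[2]^{-1})\nu}(k)&\text{if $e$ is odd,}\\
2dk/e-S_\nu(k)&\text{if $e$ is even and $k$ is odd,}\\
0&\text{if $e$ and $k$ are even.}
\end{cases}
\end{equation}
The contribution of $N_\pm$ to $\Phi$ is $\delta_d$ if $e$ is odd, and $\delta_d^*$
if $e$ is even.
\end{lem}

\proof The first summand of \eqref{Nformula}, averaged over the group, counts the
weights $y$ of $E_n$ with $u_+y+u_-n\equiv0$ modulo $q$. With $B=n-y$ this is
$N_+(n)$. The second summand gives $N_-(n)$.

The congruence for $B$ forces $n=dk$ and $B\equiv wk$ modulo $e$. An interval
$(x,x')$ with non-integral endpoints contains $x'-x+\saw{x}-\saw{x'}$ integers. If
$e$ is odd, choose an even representative $w$. The odd solutions are
$B=wk+e(2j+1)$ with $j\in\Z$, and the number of them in $(0,2dk)$ is
$$ \frac{dk}{e}-\saw{\tfrac{wk}{2e}+\tfrac12}-\saw{\tfrac{(2d-w)k}{2e}+\tfrac12}. $$
Now use (a) and $\saw{x+\frac12}=\saw{2x}-\saw{x}$. If $e$ is even, then $w$ is odd
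and $B=wk+ej$ has the parity of $k$. For odd $k$ the count is
$2dk/e-\saw{wk/e}-\saw{(2d-w)k/e}$. The endpoints are non-integral in both cases,
because $B$ is odd. Multiplying the linear terms by $q$ gives the last claim.
\endproof

\begin{rem}{\rm For $\cL(8;5)$ we have $u_+=3$ and $u_-=-2$. The count gives
$N=0,1,1,0,1,3,2$ for $n=1,\ldots,7$, hence $m=0,2,4,4,6,12,16$. These are also the
first multiplicities in Ginoux's formula \cite{Gin} for the non-trivial spin
structures of $SU(2)/Q8$, recalled in \cite[\S 6.1]{MPT}. This is an independent
check on Theorem \ref{triple}.}
\end{rem}

\subsection{Lens spaces of equal order}

\begin{prop}\label{sameorder}
If $\cL(q;p)\approx\cL(q;p')$, then $p'\equiv\pm p^{\pm1}$ modulo $2q$.
\end{prop}

\proof We have $N=N'$ and $\Phi=\Phi'$. By Lemma \ref{lensN}, the function $\Phi$
determines the unordered pair $d_+,d_-$. After changing the sign of $p'$ we may
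assume $d_\pm=d'_\pm$. Suppose that the conclusion fails. By (c), both elements
$\omega_\pm=\nu_\pm-\nu'_\pm$ are non-zero. In particular $e_\pm\geq3$, and the
positive part of $\omega_\pm$ is supported on one or two points of $\nu_\pm$.

\smallskip

{\em Case 1: $q$ is even.} If $\omega_\pm^\odd=0$, the positive part of
$\omega_\pm$ is invariant under $-1$. Then $\nu_\pm=[\xi]+[-\xi]$ for some $\xi$,
and (a) gives $e_\pm\mid2d_\pm$.

The function $N_+$ is supported on odd integers and $N_-$ on even integers, so
$N_\pm=N'_\pm$. Write $e_+=2^se_0$ with $e_0$ odd. By \eqref{Npm} and Lemma
\ref{sawlem}(ii), $\omega_+^\odd$ is invariant under
$U_{2^s}\times\langle2\rangle$. If it is non-zero, Lemma \ref{count} shows that
this group has order dividing $4$, and that $-1$ is not a power of $2$ modulo
$e_0$. This forces $e_0=15$ and $s=1$. Thus
$$ e_+\mid2d_+\quad\text{or}\quad e_+=30 . $$
Either way $q\equiv2$ modulo $4$, so $e_-$ is odd. By \eqref{Npm} and Lemma
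\ref{sawlem}(i), $\omega_-^\odd$ is invariant under $\langle2\rangle$. The same
reasoning gives
$$ e_-\mid d_-\quad\text{or}\quad e_-=15 . $$

Suppose $e_+\mid2d_+$. Then $e_0\geq3$ divides $d_+$. Also $d_-=2$, because
$d_-$ divides $e_+$ and is prime to $d_+$. So $e_-=d_+e_0$ is divisible by $e_0^2$.
It neither divides $d_-$ nor equals $15$.

Suppose $e_+=30$, so that $30d_+=d_-e_-$. If $e_-\mid d_-$, then $d_+=1$, since
$d_+\mid e_-$. Hence $e_-^2\mid30$, contrary to $e_-\geq3$. If $e_-=15$, then
$d_-=2d_+$, so $d_+=1$ and $d_-=2$. This contradicts $3\mid d_+d_-$.

\smallskip

{\em Case 2: $q$ is odd and $d_+d_->1$.} Let $\ell$ be the largest prime factor of
$d_+d_-$. Changing the signs of both $p$ and $p'$ if needed, assume $\ell\mid d_-$.
Write $\omega=\omega_+$ and $e_+=\ell^se_0$, and write units as pairs in
$U_{\ell^s}\times U_{e_0}$. For $k$ prime to $\ell$, both $N_-$ and $N'_-$ vanish at
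$d_+k$. By \eqref{Npm} and Lemma \ref{sawlem}(ii), the element
$$ \Omega=(1-[2])\,\omega^\odd=\omega-[2]\omega-[-1]\omega+[-2]\omega $$
is invariant under $U_{\ell^s}\times\langle\ell\rangle$. By (b), $\omega$ is
supported on a single residue class $C$ modulo $\ell$.

Let $\ell\geq5$. The four terms of $\Omega$ lie on four distinct classes modulo
$\ell$. The group $U_{\ell^s}$ permutes all $\ell-1$ non-zero classes transitively,
so $\ell=5$. Invariance of $\Omega$ under $(2,1)$, $(-1,1)$ and $(1,5)$ gives, in
turn,
$$ [(1,2)]\omega=-\omega,\qquad[(1,-1)]\omega=-\omega,\qquad[(1,5)]\omega=\omega . $$
So $(1,-2)$ preserves the positive part of $\omega$, and has order at most two.
Hence $e_0\mid3$. But then $(1,5)=(1,-1)$, and $\omega=0$, a contradiction.

Let $\ell=3$. The part of $\Omega$ on $C$ is $\rho=(1+[-2])\omega$, and
$\Omega=\rho-[-1]\rho$. With $g=(1,3)$, invariance gives $[g]\rho=\rho$ and
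$[(1,-1)]\rho=-\rho$.

If $\rho\neq0$, its positive part has at most four points. So $3$ has order at
most four modulo $e_0$, and $-1$ is not one of its powers. The odd number $e_0$
divides $80$ or $26$, and only $e_0=13$ qualifies. Now $(1-[g])\omega$ is
annihilated by $1+[-2]$, so its support is a union of cosets of
$\langle-2\rangle$. This support has at most eight points, while $-2$ has order
$12$ modulo $13$. Hence $[g]\omega=\omega$. This is impossible, since $g$ has order
three and the positive part of $\omega$ has one or two points.

If $\rho=0$, then $[4]\omega=\omega$. So $4$ has order at most two, and $e_+$ is
$3$ or $15$. For $e_+=3$ the class $C$ is one point, and $\omega=0$. For $e_+=15$
we get $\nu_+=[\xi]+[4\xi]$. Then (a) gives $5\mid d_+$, against the choice of $\ell$.

\smallskip

{\em Case 3: $q$ is odd and $d_+=d_-=1$.} Now $\gcd(q,6)=1$, and
$\tau=(1-p)/(1+p)$ is a unit modulo $q$. We have
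\begin{equation}\label{Mtau}
M:=\nu_++\nu_-=[1+\tau]+[1-\tau]+[1+\tau^{-1}]+[1-\tau^{-1}] .
\end{equation}
The four values $\pm\tau^{\pm1}$ correspond to the four values $\pm p^{\pm1}$. It
is therefore enough to show that $M$ and $M'$ have a point in common. For $q\leq7$
all the admissible $p$ are related in this way, so let $q>7$.

By \eqref{Npm} and Lemma \ref{sawlem}(i), $(M-M')^\odd$ is invariant under
$\langle2\rangle$. If it is non-zero, Lemma \ref{count} gives $q=85$ and $W=8$.
There is then no cancellation, and the four points of $M$ lie in one coset of
$\langle2\rangle$. Taking ratios, both $p$ and $-p$ are powers of $2$, which
contradicts $-1\notin\langle2\rangle$. Hence $M^\odd=(M')^\odd$. This element is
not zero, because the points of $M$ add up to $4\not\equiv0$ and so do not cancel
in pairs. Any point of its positive part belongs to both $M$ and $M'$.
\endproof

\subsection{Lens spaces of different orders}

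\begin{prop}\label{difforder}
Let $\cL(q;p)\approx\cL(q';p')$ with $q<q'$. Up to spin isometry, the two spaces
form a set of type {\rm (I)}, or they are the two spaces $\cL(2bc;p)$ and
$\cL(4bc;p)$ of a set of type {\rm (II)}.
\end{prop}

\proof The function $N$ takes integer values. By \eqref{shift} with $r=q$, their
greatest common divisor divides all values of $\Phi$. Since $d_+$ and $d_-$ are
coprime, Lemma \ref{lensN} shows that $\gcd(\Phi(d_+),\Phi(d_-))$ divides $2$. The
same holds for $N'$. From $qN=q'N'$ we conclude that
$$ q'=2q,\qquad N=2N' . $$

{\em Case 1: $q$ is odd.} For $q=1$ the pair is $S^3$ and $\R{\rm P}^3$, so let
$q>1$. Since $q'\equiv2$ modulo $4$, the equality $\Phi=\Phi'$ reads
$$ \delta_{d_+}+\delta_{d_-}=2\delta_{d'_+}-\delta_{2d'_+}+\delta_{d'_-} . $$
Hence $d'_-=2d'_+$, so $d'_+=1$, $d'_-=2$ and $d_\pm=1$. In particular
$\gcd(q,6)=1$ and $e'_-=q$. With $\sigma=(1+p')/(1-p')\in U_q$ we have
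$\nu'_-=[2]([1+\sigma]+[1-\sigma])$. Compare $N(2k)$ with $2N'(2k)=2N'_-(2k)$, using
\eqref{Npm} and Lemma \ref{sawlem}(i). For
$$ \omega=M-2[1+\sigma]-2[1-\sigma], $$
with $M$ as in \eqref{Mtau}, we find that $\omega^\odd$ is invariant under
$\langle2\rangle$.

Suppose $\omega^\odd\neq0$. Its positive part has at most six points, so Lemma
\ref{count} gives $q=7$. Then $M=[3]+[4]+[5]+[6]$, so the coefficient of
$\omega^\odd$ is even at $3$ and odd at $6=2\cdot3$. This contradicts invariance.

Thus $\omega^\odd=0$. The points $1\pm\sigma$ are neither equal nor opposite, so
each of them occurs twice in $M$. Hence $\tau$ and $\tau^{-1}$ both lie in
$\{\pm\sigma\}$, and $\tau^2=\pm1$. Since $1-\tau^2$ is a unit, $\tau^2=-1$, which
means $p^2\equiv-1$ modulo $q$. Finally $\sigma=\pm\tau$ gives $p'\equiv\pm p$ modulo
$q$. The pair is $\{\cL(q;p'),\cL(2q;p')\}$, of type (I).

\smallskip

{\em Case 2: $q$ is even.} The values of $\Phi$ on odd integers determine $d_+$.
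Its values on even integers determine $d_-$ and the parity of $e_-$. So
$d'_\pm=d_\pm$, and $e_-$ is even because $e'_-=2e_-$ is. In particular
$2d_+d_-$ divides $q$.

Let $E=e'_+=2e_+$, a multiple of $4$. By \eqref{Npm}, $2S_{\nu'_+}=S_{\nu_+}$ on
odd integers. So $S_{\nu'_+}(k+E/2)=S_{\nu'_+}(k)$ for odd $k$. The difference
$\saw{x+\frac12}-\saw{x}$ equals $\frac12$ on $(0,\frac12)$ and $-\frac12$ on
$(\frac12,1)$. Therefore $kw'_+/E$ and $kp'w'_+/E$ lie in opposite halves of
$\R/\Z$ for every odd $k$. In other words, multiplication by $-p'$ permutes the
odd residues modulo $E$ that lie between $0$ and $E/2$.

For every primitive $E$-th root of unity $\zeta$, the sum of $\zeta^k$ over these
residues is $-2/(\zeta-\zeta^{-1})$. Applying this to $\zeta_E$ and
$\zeta_E^{-p'}$ gives $\sin(-2\pi p'/E)=\sin(2\pi/E)$. So $p'\equiv-1$ or
$p'\equiv1+E/2$ modulo $E$. The first is impossible, because $d_-$ is even and so
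$p'\equiv1$ modulo $4$. The second shows that $E/4=e_+/2$ divides $u'_-$, hence
$d_-$. Thus $q=d_+e_+$ divides $2d_+d_-$.

We have shown that $q=2bc$, with $b=d_-$ and $c=d_+$. Both $u_+$ and $u'_+$ are
multiples of $c$. Both $u_-$ and $u'_-$ are odd multiples of $b$, as $e_-$ and
$e'_-$ are even. So $p$ and $p'$ satisfy \eqref{pbc}.
\endproof

\section{The dodecahedral space and the other non-cyclic cosmologies}\label{NoncycSec}

\subsection{The groups}

Let $T^*$, $O^*$, $I^*$ be the binary tetrahedral, octahedral and icosahedral
groups, and view $\Z_n$ as $\langle\zeta_n\rangle$. We use the classification of
Hopf and Seifert--Threlfall, see \cite[\S 4]{Sc} and \cite[\S 7.5]{Wo}. A
non-cyclic finite subgroup of $SO(4)$ acting freely on $S^3$ is conjugate in
$O(4)$ to the image of one of the following subgroups of $Spin(4)$.
\begin{itemize}
\item[(A)] $G\times\Z_{2c}$, where $G$ is $D^*_{4b}$ with $b\geq2$, or $T^*$, $O^*$,
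$I^*$, and $c$ is prime to $|G|$.
\item[(B)] The fibre product of $\Z_{4b}$ and $D^*_{4c}$ over $\Z_2$, with $b$ even
and $c\geq3$ odd and prime to $b$.
\item[(C)] The fibre product of $T^*$ and $\Z_{6c}$ over $\Z_3$, with $c$ an odd
multiple of $3$.
\end{itemize}

In case (B) the fundamental group is $\Z_c\rtimes\Z_{4b}$, and there are two spin
structures. They are $\Gamma_\cQ$ and $\Gamma_\cQ^\sharp$, so both give $\cQ_{b,c}$.

In case (A) the spin structures are the groups
$$ \{\chi(g)(g,z)\ :\ g\in G,\ z\in\Z_c\},\qquad\chi\in{\rm Hom}(G,\{\pm1\}). $$
If $G=D^*_{4b}$ and $\chi(\zeta_{2b})=-1$, then $b$ is even, and the two such groups
are $\Gamma_\cP$ and $\Gamma_\cP^\sharp$. The three non-trivial characters of $Q8$
are conjugate under $T^*$, so all of them give $\cP_{2,c}$.

In case (C) the abelianization has odd order, and the spin structure is unique.

\begin{prop}\label{noncyclic}
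Let $Y$ be a spin spherical space form with non-cyclic fundamental group, which
is not spin isometric to any $\cP_{b,c}$ or $\cQ_{b,c}$. Then every spherical
space form $Y'\approx Y$ is spin isometric to $Y$.
\end{prop}

\proof In case (A) we have $G_l=G$ and $\chi_l=\chi$. As $-1$ is a square in $G$,
we have $\chi(-1)=1$, so the first sum in \eqref{Phi} vanishes for odd $n$. The
group $\Gamma$ contains $(-1,1)=-(1,-1)$. So $G_r=\Z_{2c}$ with $\chi_r$
non-trivial, and the second term of \eqref{Phi} is $\delta_c^*$. Thus $\Phi$
determines $c$ through its values on odd integers.

For even $n$, we list the eigenvalues of the elements of $G$. For $D^*_{4b}$ with
$\chi(\zeta_{2b})=1$ this gives
$$ \Phi(n)=\delta_{2b}(n)+2b\,\chi(\bj)\cos\tfrac{n\pi}2 . $$
For the other three groups it gives
\begin{align*}
\Phi_{T^*}(n)&=2+6\cos\tfrac{n\pi}2+16\cos\tfrac{n\pi}3,\\
\Phi_{O^*}(n)&=\Phi_{T^*}(n)\pm12\big(\cos\tfrac{n\pi}2+\cos\tfrac{n\pi}4\big),\\
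\Phi_{I^*}(n)&=2+30\cos\tfrac{n\pi}2+40\cos\tfrac{n\pi}3
+24\big(\cos\tfrac{n\pi}5+\cos\tfrac{2n\pi}5\big),
\end{align*}
with the plus sign for $\chi=1$. The cases of type (A) other than $\cP_{b,c}$ are
as follows.
$$
\begin{array}{l|l|c|c}
G&\chi&\Phi(2)&\Phi(4)\\ \hline
D^*_{4b},\ b\geq2&\text{trivial}&-2b&>0\\
D^*_{4b},\ b\geq3&\text{kernel }\Z_{2b}&2b&-2b\\
T^*&\text{trivial}&-12&0\\
O^*&\text{trivial}&-24&0\\
O^*&\text{kernel }T^*&0&0\\
I^*&\text{trivial}&-60&0
\end{array}
$$
The pair $(\Phi(2),\Phi(4))$ determines the row and the value of $b$. In the fifth
row $\Phi(8)=-24$, so $\Phi$ takes a negative value in every row.

In case (C) we have $G_l=Q8$ and $G_r=\Z_{2c}$. The character $\chi_l$ is invariant
under conjugation by $T^*$, hence trivial. So $\Gamma$ contains
$\Gamma_1=Q8\times\Z_c$ with index three, and the two groups have the same $\Phi$.
They are nevertheless not related by $\approx$. If they were, all the
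multiplicities of $\Gamma_1$ would be divisible by $3$. But \eqref{shift}, applied
to $\Gamma_1$ with $r=4c$, gives $2N(2+4c)-2N(2)=\Phi(2)=-4$.

So no two of the spaces in the statement are related by $\approx$, unless they are
spin isometric. Finally, $\Phi\geq0$ for lens spaces by Lemma \ref{lensN}, and then
also for $\cP_{b,c}$ and $\cQ_{b,c}$ by Theorem \ref{triple}. So $Y'$ cannot be one of
these.
\endproof

\subsection{Proof of the classification}

\proof[Proof of Theorem \ref{main}]
Suppose that $Y$ and $Y'$ have the same exact slow-roll parameters. By
Propositions \ref{slowprop} and \ref{curv}, $Y\approx Y'$ and $Y'$ is a spherical
space form of the same radius. By Proposition \ref{noncyclic}, each of them is a
lens space, a $\cP_{b,c}$ or a $\cQ_{b,c}$. If both are lens spaces, Propositions
\ref{sameorder} and \ref{difforder} give the result.

Otherwise one of them is $\cP_{b,c}$ or $\cQ_{b,c}$, and both are related to
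$\cL(2bc;p)$. Their common function $\Phi=\delta_b^*+\delta_c^*$ determines $b$ and
$c$. It also differs from the function $\Phi=2$ of the sets of type (I). If the
other space is non-cyclic, it therefore has the same $b$ and $c$. If it is a lens
space, Propositions \ref{sameorder} and \ref{difforder} show that it is
$\cL(2bc;p)$ or $\cL(4bc;p)$.
\endproof

For the spherical manifolds compared in \cite{MPT}, the theorem gives the following.

\begin{cor}\label{three}
Among all closed Riemannian spin 3-manifolds, up to spin isometry:
\begin{enumerate}
\item the Poincar\'e dodecahedral space is determined by its exact slow-roll
parameters, and so is $SU(2)/Q8$ with the trivial spin structure;
\item $SU(2)/Q8$ with a non-trivial spin structure shares its parameters only with
$\cL(4;5)$ and $\cL(8;5)$, and its potential only with $\cL(8;5)$;
\item $S^3$ shares its parameters only with $\R{\rm P}^3$, and its potential with no
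other manifold.
\end{enumerate}
\end{cor}

\section{The flat cosmologies}\label{FlatSec}

\subsection{The exact heat trace}

Let $Y=\R^3/\Pi$ be flat, with translation lattice $T$ and holonomy group
$F=\Pi/T$. There are six orientable types $G_1,\ldots,G_6$, with holonomy groups
$1,\Z_2,\Z_3,\Z_4,\Z_6$ and $\Z_2\times\Z_2$, see \cite[\S 3.5]{Wo}. The type $G_1$ is
the torus. For $G_2,\ldots,G_5$ we have $\Pi=T_0\rtimes\langle\gamma\rangle$. Here
$T_0$ is a plane lattice, and $\gamma$ is a screw motion that translates by a
length $l$ perpendicularly to $T_0$ and rotates by $\pm2\pi/m$, where $m=|F|$. A
reflection changes this sign. For the Hantzsche--Wendt manifold $G_6$, the lattice
$T$ has an orthogonal basis, of arbitrary lengths, consisting of squares of
half-turn screw motions in $\Pi$.

A spin structure is a homomorphism $\varrho:\Pi\to SU(2)$ that lifts the rotational
part \cite{Pfa}. It restricts to a character $\chi:T\to\{\pm1\}$, and we set
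$$ \Theta(t)=\sum_{v\in T}\chi(v)\exp(-|v|^2/4t). $$
In the cases $G_2,\ldots,G_5$, the eigenvalues of $\varrho(\gamma)$ are
$\exp(\pm i\vartheta)$, with $\vartheta=\pi/m$ or $\vartheta=\pi-\pi/m$. The next
lemma is a rearrangement of the spectra found in \cite{Pfa} and \cite{MiPo}.

\begin{lem}\label{flatheat}
We have $K_Y(t)=2\Vol(Y)(4\pi t)^{-3/2}\,\Theta(t)+A(t)$, where $A$ is as follows.
For $G_1$ and $G_6$, and whenever $\chi$ is non-trivial on $T_0$, we have $A=0$, and
the spectrum of $D_Y$ is symmetric about zero. In the remaining cases
\begin{equation}\label{axial}
A(t)=4l\,(4\pi t)^{-1/2}\sum_{k\geq1,\ m\nmid k}\cos(k\vartheta)\exp(-k^2l^2/4t).
\end{equation}
\end{lem}

\proof The spinors on the covering torus $\R^3/T$ decompose into the planes
$\C^2\exp(2\pi i\langle\xi,\cdot\rangle)$. Here $\xi$ runs over the set $T^*_\chi$ of
vectors with $\exp(2\pi i\langle\xi,v\rangle)=\chi(v)$ for all $v\in T$. On such a
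plane $D$ has the eigenvalues $\pm2\pi|\xi|$. By Poisson summation, the heat trace
of the torus is $|F|$ times the first term in the statement.

The spinors on $Y$ are the $F$-invariant ones. A free orbit of $F$ in $T^*_\chi$
contributes one pair $\pm2\pi|\xi|$. So only the $\xi$ on rotation axes can give a
correction or an asymmetry. For $G_1$ there are no axes. A lift of a half-turn has
square $-1$, so for $G_6$ the character $\chi$ is $-1$ on all three basis vectors,
and no $\xi$ has a zero coordinate. In the other cases, there are $\xi$ on the axis
only if $\chi$ is trivial on $T_0$.

The planes on the axis then span the spinors that depend only on the axial
coordinate $z$. On $Y$ these satisfy $\psi(z+l)=\varrho(\gamma)\psi(z)$, and their
heat trace is
$$ l\,(4\pi t)^{-1/2}\sum_{k\in\Z}2\cos(k\vartheta)\exp(-k^2l^2/4t). $$
On the torus their heat trace is $m$ times the part of this sum with $m\mid k$.
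Subtracting that part gives \eqref{axial}.
\endproof

We call $Y$ {\em axial} if $A\neq0$. For $m=2$ the sum \eqref{axial} vanishes. For
$m=3,6$, the character $\chi$ is invariant under a rotation $r$ of order three, and
$v+rv+r^2v=0$ on $T_0$, so $\chi$ is trivial on $T_0$. The axial manifolds are
therefore $G_3$ and $G_5$ with any spin structure, and $G_4$ with $\chi$ trivial
on $T_0$.

\subsection{The flat manifolds that are determined}

\begin{thm}\label{flatrigid}
Let $Y$ be axial, or a flat torus with the trivial spin structure. Then every $Y'$
with the same exact slow-roll parameters is spin isometric to $Y$. A flat manifold
that is not axial has the same exact slow-roll parameters as its covering torus
$\R^3/T$.
\end{thm}

\proof The last claim is immediate from Lemma \ref{flatheat}. For the first, let
$K_Y=\kappa K_{Y'}$. By Proposition \ref{curv}, $Y'$ is flat.

The function $t^{3/2}K_Y(t)$ is a sum of terms $(x_\mu+y_\mu t)\exp(-\mu/4t)$ over a
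discrete set of $\mu\geq0$. The coefficients are unique, since the first non-zero
term of a difference of two such sums dominates as $t\to0$. Hence $A=\kappa A'$.

If $Y$ is axial, then so is $Y'$. The term $k=1$ shows that $l=l'$, and that
$\cos\vartheta$ and $\cos\vartheta'$ have the same sign. Together with the term $k=2$
it determines $|\cos2\vartheta/\cos\vartheta|$. This ratio is $1$, $0$, $1/\sqrt3$ for
$m=3,4,6$. So $m=m'$, $\vartheta=\vartheta'$ and $\kappa=1$. The volumes then agree,
so $T_0$ and $T'_0$ have the same area. They are both square or both hexagonal,
hence congruent. These data determine $\Pi$ and $\varrho$ up to spin isometry.

If $Y$ is a torus with the trivial spin structure, then $Y'$ has a non-zero
harmonic spinor. This is a constant spinor fixed by $\varrho'(\Pi')\subset SU(2)$, so
$\varrho'$ is trivial. Thus $Y'$ is a torus with the trivial spin structure, and the
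kernels give $\kappa=1$. The dual lattices have the same theta series. By
Schiemann's theorem \cite{Sch}, this determines a lattice of rank three up to
isometry.
\endproof

\subsection{Four topologies with one spectrum}

\begin{thm}\label{flatfour}
There are flat spin manifolds of types $G_1$, $G_2$, $G_4$ and $G_6$ with the same
Dirac spectrum. Consequently, two different flat topologies admit flat metrics and
spin structures with the same exact slow-roll parameters, or with the same
spectral action, if and only if both holonomy groups are $2$-groups.
\end{thm}

\proof We take rectangular lattices $T$, with the edge lengths and the values of
$\chi$ given below. For $G_2$ and $G_4$ the screw axis is the third direction. We
write $\theta_\pm(s)=\sum_{n\in\Z}(\pm1)^n\exp(-n^2s^2/4t)$.
$$
\begin{array}{c|c|c|c}
&\text{edges}&\chi&\Theta\\ \hline
G_1&1,\ 1/\sqrt2,\ 1/\sqrt2&+,+,-&\theta_+(1)\,\theta_+(1/\sqrt2)\,\theta_-(1/\sqrt2)\\
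G_2&1,\ 1,\ 1&+,-,-&\theta_+(1)\,\theta_-(1)^2\\
G_4&\sqrt2,\ \sqrt2,\ 1&-,-,-&\theta_-(\sqrt2)^2\,\theta_-(1)\\
G_6&\sqrt2,\ \sqrt2,\ 1&-,-,-&\theta_-(\sqrt2)^2\,\theta_-(1)
\end{array}
$$
These spin structures exist. On a torus any $\chi$ is allowed, and on $G_6$ every
spin structure has the listed $\chi$. On $T_0\rtimes\langle\gamma\rangle$ one may take
any rotation invariant character of $T_0$ and either lift of $\gamma$, and then
$\varrho(\gamma)^m=-1$ because $m$ is even.

All four volumes equal $1/2$. The four series agree by the classical identity
$\theta_+(s)\theta_-(s)=\theta_-(\sqrt2\,s)^2$. To see it, note that the terms
$(n,n')$ of the product with $n+n'$ odd cancel in pairs, and write the others as
$(j+k,j-k)$. By Lemma \ref{flatheat}, the four heat traces agree and the four
spectra are symmetric. So the Dirac spectra agree. The second assertion follows
from this and Theorem \ref{flatrigid}.
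\endproof

The unit cubic torus, which is the flat example of \cite{MPT}, covers the second
manifold in the table. With the induced spin structure it therefore has the same
exact slow-roll parameters as all four. Its Dirac spectrum does not even single it
out among tori, so that Schiemann's theorem fails for non-trivial spin structures.

\begin{prop}\label{tori}
The torus $\R^3/\Z^3$ with $T^*_\chi=\Z^3+(\frac12,\frac12,0)$ is Dirac isospectral to
a flat spin torus that is not isometric to it.
\end{prop}

\proof Let $\Delta\subset\Z^3$ be the lattice of vectors with even coordinate sum.
For $v\in\Delta$ with $|v|^2=2$, put $C_v=\Delta+v/2$. The sets $C_v$ are all congruent
under signed permutations of the coordinates. The given $T^*_\chi$ is the disjoint
union of $C_{(1,1,0)}$ and $C_{(1,-1,0)}$. The disjoint union of $C_{(1,0,1)}$ and
$C_{(0,1,1)}$ has the same lengths, with multiplicities. It is a coset of order two
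of the lattice $\Delta+\Z(\frac12,-\frac12,0)$, so it defines a spin structure on the
torus with that dual lattice. This lattice has a vector of length $1/\sqrt2$, and so
it is not isometric to $\Z^3$.
\endproof

\section{Conclusions}

The remainder that is discarded in the Poisson summation computations of the
spectral action carries almost all of the information on a spherical cosmic
topology. Once it is kept, the slow-roll parameters determine the space form and
its spin structure, except in the two families of Theorem \ref{main}. The amplitude
of the potential removes the ambiguities that involve a change of volume. What is
left is the list of lens spaces and prism manifolds in Corollary \ref{isospec},
which no function of the Dirac spectrum can separate. Among the flat topologies,
the third-turn and sixth-turn spaces are always recognized, and the other four can
all be confused with one another.

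We have not classified the flat metrics that share a given series $\Theta$, and we
have not treated hyperbolic manifolds. Our results also concern the exact model
only. At equal radius, the normalized potentials $|\Gamma|V_Y$ of two spherical space
forms still differ by less than any power of $(\Lambda a)^{-1}$ as
$\Lambda a\to\infty$, and we make no claim that this difference can be observed.

\section{Appendix: Sawtooth sums and Dirichlet characters}

We prove Lemma \ref{sawlem}. The argument is the one behind the terminal lemma of
Morrison--Stevens \cite{MoSt} and Reid \cite{Reid}. The same arithmetic input, in
the form of Chowla's theorem on cotangents, is used in \cite{IkYa}.

\proof[Proof of Lemma \ref{sawlem}]
Extend the characters of $U_e$ linearly to the group ring. Even characters vanish
on $\omega^\odd$, and odd ones satisfy $\psi(\omega^\odd)=2\psi(\omega)$. Let $\psi$ be
odd, and regard it as a primitive Dirichlet character of conductor $f\mid e$. The
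distribution relation $\sum_{j\bmod r}\saw{x+j/r}=\saw{rx}$ shows that
$$ \sum_{j\bmod n}\overline{\psi}(j)\,\saw{j/n}=B_{1,\overline\psi} $$
has the same value for all multiples $n$ of $f$. This generalized Bernoulli number
is a non-zero multiple of $L(1,\psi)$, so it does not vanish \cite[Ch.~4]{Wa}.

For (i), the substitution $j\mapsto j\xi^{-1}$ in each term gives
$$ 0=\sum_{j\in U_f}\overline\psi(j)\,S_\omega(je/f)=B_{1,\overline\psi}\,\psi(\omega). $$
So all characters vanish on $\omega^\odd$, and $\omega^\odd=0$.

For (ii), let $n={\rm lcm}(f,\ell^s)$. For $j\in U_n$ the integer $je/n$ is prime to
$\ell$. We make the same substitution, and remove the terms with $\ell\mid j$ from
the sum that defines $B_{1,\overline\psi}$. This gives
$$ 0=\sum_{j\in U_n}\overline\psi(j)\,S_\omega(je/n)
=\big(1-\overline\psi(\ell)\big)\,B_{1,\overline\psi}\,\psi(\omega), $$
where $\psi(\ell)=0$ if $\ell\mid f$. Thus $\psi(\omega)\neq0$ forces $\psi(\ell)=1$ and
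$f\mid e_0$. Every character that does not vanish on $\omega^\odd$ is therefore trivial
on $U_{\ell^s}\times\langle\ell\rangle$, and $\omega^\odd$ is invariant under this group.
\endproof

\end{document}
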